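\documentclass{amsart}

\usepackage{amsthm,amssymb,colonequals,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[equation]{}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\pos}[1]{[\![{#1}]\!]}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\mcn}{\mathcal{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\rhobar}{\overline{\rho}}
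\newcommand{\es}{\varnothing}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}

\title[Freeness of Hecke modules]{Freeness of Hecke modules without congruence modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the criterion of Iyengar, Khare, and Manning for the freeness of patched Hecke modules at non-minimal levels. Their proof rests on a numerical criterion in higher codimension. Here that theory is replaced by a single identity, which says that an element killed by $x$ is a multiple of $y$, where $xy=0$ is the equation of a local deformation ring. The theorem follows from this identity and two applications of Nakayama's lemma.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this note is the freeness of the homology of an arithmetic manifold over its Hecke algebra, after localization at a non-Eisenstein maximal ideal. For modular curves, Diamond~\cite{Diamond} showed how to extract such a statement from the methods of Wiles~\cite{Wiles} and Taylor and Wiles~\cite{TW}. Patching settles the minimal level, and a numerical criterion carries the result to higher levels.

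Iyengar, Khare, and Manning~\cite{IKM1,IKM2} extended this to $\mathrm{PGL}_2$ over any number field, subject to standard conjectures. In their setting patching, in the form due to Calegari and Geraghty~\cite{CG}, yields a ring $A_\Sigma$ and a module $M_\Sigma$ for each subset $\Sigma$ of a finite set $T$ of level raising primes. The components of $\Spec A_T$ are also indexed by the subsets $\Theta$ of $T$, and $M_T$ has a generic rank $\mu_\Theta$ on each. The main result of \cite{IKM2}, Theorem~4.1 there, is that the single inequality $\mu_T\le\mu_\es$ forces every $M_\Sigma$ to be free.

Their proof, which is the only earlier one we know of, has two steps. First they split off a free summand of rank $\mu_\es$, by computing congruence modules and applying the numerical criterion of \cite{IKM1}. Then they show that a nonzero complement would have negative Wiles defect over an auxiliary quotient ring, at points close to the intersection of two components. These steps depend on Theorems A, B, and E of \cite{IKM1}, and through them on a reduction to codimension zero and a structure theorem for an Ext-algebra.

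We prove the same result, Theorem~\ref{th:main} below, without any of that theory. We keep the two steps, but deduce both from the identity
\[
\{m\in M_\Sigma\mid x_sm=0\}=y_sM_\Sigma \qquad\text{for $s\in\Sigma$,}
\]
where $x_sy_s=0$ is the relation in $A_\Sigma$ attached to $s$. The identity follows in a few lines from the hypotheses; see Lemma~\ref{le:key}. Read in the dual of $M_\Sigma$, it says that linear forms modulo $x_s$ can be lifted, and this produces the free summand. Read at the generic point of the intersection of two components, it shows that $\mu_\Theta$ is nondecreasing in $\Theta$, and this leaves no room for a complement. Apart from the rudiments of commutative algebra, the proof quotes one fact: maximal Cohen--Macaulay modules over regular local rings are free.

Several of the ideas have precedents. In codimension zero, Brochard, Iyengar, and Khare \cite[Theorems~1.1 and~1.2]{BIK}, refining \cite[Theorem~2.4]{Diamond}, show that the numerical condition on a module amounts to a similar equality between an annihilator and a product, and derive freeness from it under a bound on all the generic ranks. Comparing ranks where two components meet is the idea of \cite{IKM2}; see especially \cite[4.5]{IKM2}. Our version of that comparison is suggested by the classical description of torsion-free modules over a node, though it does not use it. Self-duality was used to determine the structure of patched modules by Manning~\cite{Manning}.

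Sections~\ref{se:setup} and~\ref{se:freeness} contain the complete proof. In Section~\ref{se:applications} we recover the two theorems of \cite{IKM2} on Hecke modules. The arithmetic input to that section is the same as in \cite{IKM2}, and is quoted rather than reproved.

\section{The setup}
\label{se:setup}

Let $\mco$ be a discrete valuation ring and $T\colonequals\{1,\dots,n\}$. Modules are finitely generated, and $L[a]$ denotes the kernel of multiplication by $a$ on a module $L$.

\begin{chunk}
\label{ch:rings}
For an integer $g\ge 0$ and subsets $\Sigma,\Theta$ of $T$, put
\begin{gather*}
A\colonequals \mco\pos{x_1,\dots,x_n,y_1,\dots,y_n,t_1,\dots,t_g}/(x_1y_1,\dots,x_ny_n)\,,\\
A_\Sigma\colonequals A/(x_i\mid i\notin\Sigma)\,,\qquad
I_\Theta\colonequals (x_i\mid i\notin\Theta)+(y_i\mid i\in\Theta)\subseteq A\,.
\end{gather*}
The quotient $A/I_\Theta$ is the power series ring on the variables not in $I_\Theta$. An element of $A$ is uniquely a series in the monomials divisible by no $x_iy_i$, and each of these monomials survives in some $A/I_\Theta$. So $A$ is reduced and the $I_\Theta$ are its minimal primes. In the field $A_{I_\Theta}$ exactly one of $x_s,y_s$ is zero, namely $y_s$ if $s\in\Theta$ and $x_s$ otherwise. Write $\rank_\Theta L$ for the dimension of $L_{I_\Theta}$ over this field.

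Since $A$ embeds in the product of these fields, a submodule $L$ of a free $A$-module has the following properties.
\begin{enumerate}[\quad\rm(a)]
\item If $\rank_\Theta L=0$ for all $\Theta$, then $L=0$.
\item For each $s$, multiplication by $x_s+y_s$ is injective on $L$.
\end{enumerate}
Inspection of monomials also gives:
\begin{enumerate}[\quad\rm(a)]
\setcounter{enumi}{2}
\item For $s\in\Sigma$, multiplication by $y_s$ induces an injection $A_{\Sigma\setminus\{s\}}\to A_\Sigma$, with image $A_\Sigma[x_s]$.
\end{enumerate}
Set $L^\vee\colonequals\Hom_A(L,A)$. When $L$ is an $A_\Sigma$-module, repeated use of (c) identifies $L^\vee$ with $\Hom_A(L,A_\Sigma)$, so it makes no difference over which ring duals are taken.
\end{chunk}

\begin{chunk}
\label{ch:modules}
Following \cite[3.9]{IKM2}, suppose given an $A_\Sigma$-module $M_\Sigma$ for each $\Sigma\subseteq T$, and an $A$-linear surjection $\pi_{\Sigma,\Sigma'}\colon M_\Sigma\onto M_{\Sigma'}$ for each $\Sigma'\subseteq\Sigma$, subject to three conditions.
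\begin{enumerate}[\quad\rm(1)]
\item Each $M_\Sigma$ is maximal Cohen--Macaulay over $A_\Sigma$, and $M_\Sigma\cong M_\Sigma^\vee$.
\item The localization of $\pi_{\Sigma,\Sigma'}$ at $I_\Theta$ is bijective for all $\Theta\subseteq\Sigma'$.
\item When $\Sigma'=\Sigma\setminus\{s\}$ with $s\in\Sigma$, the adjoint
\[
\iota\colon M_{\Sigma'}\cong M_{\Sigma'}^\vee\xrightarrow{\ \pi^\vee\ }M_\Sigma^\vee\cong M_\Sigma
\]
of $\pi\colonequals\pi_{\Sigma,\Sigma'}$ satisfies $\pi\iota=y_s$.
\end{enumerate}
Put $\mu_\Theta\colonequals\rank_\Theta M_T$. By (2) one has $\rank_\Theta M_\Sigma=\mu_\Theta$ for $\Theta\subseteq\Sigma$. For $\Theta\not\subseteq\Sigma$, every $A_\Sigma$-module vanishes at $I_\Theta$. Being a dual, $M_\Sigma$ embeds in a free $A$-module, so (a) and (b) apply to its submodules.

In \cite{IKM2}, condition (2) and the ranks are formulated at the $\mco$-valued points that lie on only one component. Each component $V(I_\Theta)$ has such a point: send the variables in $I_\Theta$ to zero and the others to a uniformizer. Localizing further, at $I_\Theta$, shows that the hypotheses of \cite{IKM2} imply those above, with the same integers $\mu_\Theta$.
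\end{chunk}

The rest of the argument rests on the following identity.

\begin{lemma}
\label{le:key}
For $s\in\Sigma\subseteq T$ one has $M_\Sigma[x_s]=y_sM_\Sigma$.
\end{lemma}

\begin{proof}
Let $\Sigma'$, $\pi$, and $\iota$ be as in (3), and put $K\colonequals\Ker\pi$. If $s\in\Theta$, then $y_s$ vanishes at $I_\Theta$. If $s\notin\Theta$, then either $\Theta\subseteq\Sigma'$ or $\Theta\not\subseteq\Sigma$, and in both cases $K$ vanishes at $I_\Theta$. Hence $y_sK=0$, by (a).

Take $m\in M_\Sigma[x_s]$, and let $f\colon M_\Sigma\to A$ correspond to it under self-duality. Both $x_s$ and $y_s$ kill $f(K)$, so $f(K)=0$ by (b). Thus $f$ factors through $\pi$, which means that $m$ is in the image of $\iota$. As $\pi$ is onto, we can write $m=\iota\pi(m')$ with $m'\in M_\Sigma$. Then (3) gives $m-y_sm'\in K$. This element is therefore killed by $y_s$ as well as by $x_s$, so $m=y_sm'$ by (b). The opposite inclusion holds because $x_sy_s=0$.
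\end{proof}

The first consequence is the free summand of \cite[Proposition~3.11]{IKM2}.

\begin{proposition}
\label{pr:summand}
For each $\Sigma\subseteq T$ there is a surjection $M_\Sigma\onto A_\Sigma^{\mu_\es}$.
\end{proposition}

\begin{proof}
Write $\mu\colonequals\mu_\es$ and induct on $|\Sigma|$. The module $M_\es$ is maximal Cohen--Macaulay over the regular local ring $A_\es$, so $M_\es\cong A_\es^\mu$ by the Auslander--Buchsbaum formula \cite[Theorems~1.3.3 and~2.2.7]{BH}.

Now let $s\in\Sigma$ and $\Sigma'\colonequals\Sigma\setminus\{s\}$. Induction provides a surjection
\[
h\colon M_\Sigma\onto M_{\Sigma'}\onto A_{\Sigma'}^\mu\,.
\]
Let $q\colon A_\Sigma^\mu\to A_{\Sigma'}^\mu$ be reduction modulo $x_s$, and let $j\colon A_{\Sigma'}^\mu\to A_\Sigma^\mu$ be the injection given by (c), so that $jq=y_s$. The element $jh$ of
\[
\Hom_A(M_\Sigma,A_\Sigma^\mu)\cong M_\Sigma^\mu
\]
is killed by $x_s$. By Lemma~\ref{le:key} there is a map $f\colon M_\Sigma\to A_\Sigma^\mu$ with $jh=y_sf=jqf$. Hence $qf=h$ is surjective, and so is $f$, by Nakayama's lemma.
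\end{proof}

\section{The criterion for freeness}
\label{se:freeness}

The second assertion below is \cite[Theorem~4.1]{IKM2}.

\begin{theorem}
\label{th:main}
In the situation of \ref{ch:rings} and \ref{ch:modules}, one has $\mu_\Theta\le\mu_{\Theta'}$ whenever $\Theta\subseteq\Theta'\subseteq T$. If $\mu_T\le\mu_\es$, then $M_\Sigma\cong A_\Sigma^{\mu_\es}$ for all $\Sigma\subseteq T$.
\end{theorem}

\begin{proof}
For the inequality we may assume $\Theta'=\Theta\cup\{s\}$ with $s\notin\Theta$. Consider the prime ideal $\fp\colonequals I_{\Theta'}+(x_s)$, which contains $I_\Theta$. For $i\ne s$, one of $x_i,y_i$ is a unit in $A_\fp$, so the other is zero there. Thus $I_{\Theta'}A_\fp=y_sA_\fp$, and
\[
D\colonequals A_\fp/y_sA_\fp=(A/I_{\Theta'})_{(x_s)}
\]
is a discrete valuation ring with uniformizer $x_s$ and fraction field $A_{I_{\Theta'}}$.

Put $N\colonequals(M_T)_\fp$. Lemma~\ref{le:key} gives
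\[
N/y_sN=N/N[x_s]\cong x_sN\,.
\]
On $x_sN$ the element $x_s$ acts as $x_s+y_s$, hence injectively, by (b). So the $D$-module $N/y_sN$ is free, and its rank is $\rank_{\Theta'}M_T=\mu_{\Theta'}$. By Nakayama's lemma $N$ is generated by $\mu_{\Theta'}$ elements. Localizing at $I_\Theta$ yields $\mu_\Theta\le\mu_{\Theta'}$.

Suppose now that $\mu_T\le\mu_\es$. Then $\mu_\es\le\mu_\Theta\le\mu_T\le\mu_\es$ for every $\Theta$. The source and target of the surjection in Proposition~\ref{pr:summand} therefore have the same rank at every minimal prime, and its kernel is zero by (a).
\end{proof}

\begin{chunk}
The Cohen--Macaulay hypothesis served only to make $M_\es$ free. The valuation on $\mco$ played no part in the proof, which applies unchanged when $\mco$ is any regular local ring, for instance a field.
\end{chunk}

\section{Applications to Hecke modules}
\label{se:applications}

We now deduce \cite[Theorems~5.5 and~5.6]{IKM2}. The deduction follows that paper, except that the isomorphism between deformation rings and Hecke algebras comes from Proposition~\ref{pr:summand}. Thus the numerical criterion is not needed here either.

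\begin{chunk}
\label{ch:arithmetic}
Let $F$ be a number field with $r_1$ real and $r_2$ complex places. Assume Conjectures A--D of \cite{IKM1} for $F$; these concern Galois representations attached to Hecke algebras, the vanishing of homology outside a range of degrees, and Ihara's lemma. Let $\ell$ be an odd prime\footnote{This is the range in \cite{IKM2}. The revised version of \cite{IKM1} states its arithmetic results for $\ell>3$. The prime enters our argument only through the results quoted in \ref{ch:input}.} unramified in $F$, and let $\mco$ be the ring of integers of a finite extension $E$ of $\QQ_\ell$.

In the notation of \cite[\S13]{IKM1}, let $\mcn_\es$ be a nonzero ideal of $\mco_F$ prime to $\ell$, and $\fm$ a non-Eisenstein maximal ideal of $\TT(K_0(\mcn_\es))$ with the same residue field as $\mco$. Assume that $\rhobar_\fm$ has conductor $\mcn_\es$ and is absolutely irreducible on $G_{F(\zeta_\ell)}$.

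Call a prime $v\nmid\ell\mcn_\es$, of norm $q_v$, \emph{admissible} if $q_v\not\equiv1\pmod\ell$ and $\rhobar_\fm$ is unramified at $v$, with Frobenius eigenvalues $q_v\epsilon_v$ and $\epsilon_v$ for a sign $\epsilon_v$. To a finite set $\Sigma$ of admissible primes, \cite{IKM1} attaches a deformation ring $R_\Sigma$, a surjection $R_\Sigma\onto\TT_\Sigma$ onto a Hecke algebra, and the $\TT_\Sigma$-module
\[
H_\Sigma\colonequals\hh_{r_1+r_2}(Y_0(\mcn_\Sigma),\mco)_{\fm_\Sigma}\,.
\]
\end{chunk}

Fix a finite set $T$ of admissible primes. We impose on it the lifting condition of \cite[Hypothesis~5.1]{IKM2}.

\begin{hypothesis}
\label{hy:lift}
Over the integers of some finite extension of $E$, the representation $\rhobar_\fm$ has a continuous lift $\rho$ with cyclotomic determinant that is flat above $\ell$, minimally ramified at the primes dividing $\mcn_\es$, ramified at every prime in $T$, and unramified at the other finite places. At each $v\in T$ with $q_v\equiv-1\pmod\ell$, the lift arises from the local deformation ring $R_v^{\mathrm{uni}(\epsilon_v)}$ of \cite{IKM1}.
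\end{hypothesis}

\begin{chunk}
\label{ch:input}
We use two arithmetic results, in the form in which they are recalled in \cite[\S5]{IKM2}.
\begin{enumerate}[\quad\rm(i)]
\item \emph{Patching} \cite[\S14]{IKM1}. There are families $A_\Sigma$ and $M_\Sigma$ as in Section~\ref{se:setup}, indexed by the subsets of $T$, with $M_\es\ne0$. There is also a power series ring $S_\infty$ over $\mco$, mapping to $A$, for which one has compatible isomorphisms
\[
A_\Sigma\otimes_{S_\infty}\mco\cong R_\Sigma
\qquad\text{and}\qquad
M_\Sigma\otimes_{S_\infty}\mco\cong H_\Sigma\,.
\]
\item \emph{Multiplicities in characteristic zero} \cite[\S3.6.2]{Harder}. For any map of $\mco$-algebras $\lambda\colon\TT_\Sigma\to\mco$, the $E$-vector space $H_\Sigma\otimes_\lambda E$ has dimension $2^{r_1}$.
\end{enumerate}
\end{chunk}

\begin{theorem}
In the setting of \ref{ch:arithmetic}, assume Hypothesis~\ref{hy:lift}. If $F$ is totally complex, or if $H_\es\otimes_\mco E\ne0$, then $H_\Sigma$ is free of rank $2^{r_1}$ over $R_\Sigma\cong\TT_\Sigma$ for all $\Sigma\subseteq T$.
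\end{theorem}

\begin{proof}
By faithful flatness we may enlarge $E$; in particular, we may assume that $\rho$ is defined over $\mco$. Since $M_\es$ is free and nonzero, $\mu_\es\ge1$. By Proposition~\ref{pr:summand} and (i), the module $H_\Sigma$ maps onto $R_\Sigma^{\mu_\es}$. It is thus faithful over $R_\Sigma$, and so $R_\Sigma\cong\TT_\Sigma$.

The lift $\rho$ now defines a map $\lambda\colon\TT_T\cong R_T\to\mco$. Let $\fq$ be the kernel of its composite with $A\onto R_T$. For $v\in T$ the map $\lambda$ does not factor through $R_{T\setminus\{v\}}$, because $\rho$ is ramified at $v$. Hence $x_v\notin\fq$, and so $y_v\in\fq$. Thus $I_T\subseteq\fq$. By (i), (ii), and Nakayama's lemma, $(M_T)_\fq$ is generated by $2^{r_1}$ elements, whence
\[
\mu_T\le2^{r_1}\,.
\]

If $F$ is totally complex, then $1\le\mu_\es\le\mu_T\le2^{r_1}=1$. If $H_\es\otimes_\mco E\ne0$, then after enlarging $E$ there is a map of $\mco$-algebras $\TT_\es\to\mco$. As $H_\es\cong\TT_\es^{\mu_\es}$, it follows from (ii) that $\mu_\es=2^{r_1}$. In either case $\mu_T\le\mu_\es=2^{r_1}$. Theorem~\ref{th:main} shows that $M_\Sigma$ is free of rank $2^{r_1}$ over $A_\Sigma$, and applying $-\otimes_{S_\infty}\mco$ finishes the proof.
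\end{proof}

\begin{thebibliography}{10}

\bibitem{BIK}
S.~Brochard, S.~B. Iyengar, and C.~B. Khare, \emph{Wiles defect for modules and criteria for freeness}, Int. Math. Res. Not. IMRN (2023); arXiv:2107.06759.

\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge Stud. Adv. Math., vol.~39, Cambridge University Press, 1998.

\bibitem{CG}
F.~Calegari and D.~Geraghty, \emph{Modularity lifting beyond the Taylor--Wiles method}, Invent. Math. \textbf{211} (2018), 297--433.

\bibitem{Diamond}
F.~Diamond, \emph{The Taylor--Wiles construction and multiplicity one}, Invent. Math. \textbf{128} (1997), 379--391.

\bibitem{Harder}
G.~Harder, \emph{Eisenstein cohomology of arithmetic groups. The case $\mathrm{GL}_2$}, Invent. Math. \textbf{89} (1987), 37--118.

\bibitem{IKM1}
S.~B. Iyengar, C.~B. Khare, and J.~Manning, \emph{Congruence modules and the Wiles--Lenstra--Diamond numerical criterion in higher codimensions}, Invent. Math. \textbf{238} (2024), 769--864; arXiv:2206.08212. Numbering as cited in \cite{IKM2}.

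\bibitem{IKM2}
S.~B. Iyengar, C.~B. Khare, and J.~Manning, \emph{Freeness of Hecke modules at non-minimal levels}, arXiv:2208.13097.

\bibitem{Manning}
J.~Manning, \emph{Patching and multiplicity $2^k$ for Shimura curves}, Algebra Number Theory \textbf{15} (2021), 387--434; arXiv:1902.06878.

\bibitem{TW}
R.~Taylor and A.~Wiles, \emph{Ring-theoretic properties of certain Hecke algebras}, Ann. of Math. (2) \textbf{141} (1995), 553--572.

\bibitem{Wiles}
A.~Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. (2) \textbf{141} (1995), 443--551.

\end{thebibliography}

\end{document}
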